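\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vinf}{v_\infty}
\newcommand{\cro}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Short proofs for the grand-Schnyder drawing algorithms]{Short correctness proofs for the grand-Schnyder drawing algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernardi, Fusy and Liang used grand-Schnyder woods to define a straight-line drawing algorithm for plane graphs with faces of degree 3 and 4 and no separating triangle, and an orthogonal drawing algorithm for the dual graphs. We give a short, self-contained proof that both algorithms are correct, in their face-counting form and in their increasing function form. The optimized straight-line algorithm is covered by the same proof.

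The primal and dual face counts turn out to be the row sums and the column sums of one matrix of crossing numbers, whose monotonicity is read off at a single face or vertex. Planarity of the orthogonal drawing is obtained by extending its four dangling edges to infinity, which removes the need to study the outer face.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Schnyder~\cite{Sch90}, a standard way to draw a planar graph on a small grid has been to cover it with a few spanning trees and to count faces in the regions that these trees cut out. Such algorithms are quick to state. Most of the effort goes into proving that no two edges cross.

\subsection{Drawing algorithms based on grand-Schnyder woods}
In~\cite{BFL25}, Bernardi, Fusy and Liang consider a plane graph $G$ with faces of degree 3 and 4, endowed with one of the \emph{4-grand-Schnyder labelings} of~\cite{BFL24}. They construct a straight-line drawing of $G$ and an orthogonal drawing of its dual $G^*$. This unifies the algorithms of Fusy~\cite{Fus09} and of Barri\`ere and Huemer~\cite{BH12} for $G$, and those of He~\cite{He93} and of Bernardi and Fusy~\cite{BF12} for $G^*$.

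Their main result is that these drawings are planar. It is stated as five theorems (we use the numbering of the arXiv version):
\begin{itemize}
\item for $G$, with coordinates given by face counts (Theorem 3.1), by arbitrary \emph{increasing functions} (Theorem 3.3), or by arbitrary \emph{quasi increasing functions} (Theorem 3.14);
\item for $G^*$, with coordinates given by face counts (Theorem 4.4) or by arbitrary increasing functions (Theorem 4.6).
\end{itemize}
We prove all five statements under their original hypotheses, together with the existence of increasing functions. They are Theorems~\ref{thm:primal} and~\ref{thm:dual} below.

\subsection{A review of the original proof}
The proof in~\cite{BFL25}, which is the only one we know of, has three parts. We describe each one and what replaces it here.

\smallskip
\emph{Face counts are increasing functions.} In~\cite{BFL25}, several auxiliary oriented maps are shown to be bipolar (Lemmas 2.4 and 4.8). The tree paths of nearby vertices are then compared case by case, once in $G$ and once in $G^*$ (Lemmas 3.5 and 4.7). We use neither bipolar orientations nor comparisons of paths. Our starting point is a reciprocity: a face $f$ is on the left of the path of a vertex $v$ exactly when $v$ is on the right of the dual path of $f$. Comparing two vertices of a face then only requires knowing how a dual path enters and leaves that face.

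\smallskip
\emph{The orthogonal drawing is planar.} In~\cite{BFL25}, the inner faces are treated by listing the possible labels around an edge. The outer contour needs a decomposition into 2-connected blocks and a separate visibility lemma (Lemma 3.8). We replace the list by one observation about corners, and we extend the dangling edges to infinity. The outer face then splits into four regions, each bounded by a monotone staircase, and nothing else has to be checked about it.

\smallskip
\emph{The straight-line drawing is planar.} In~\cite{BFL25}, the faces are examined for increasing functions, and then again, through a longer case analysis, for quasi increasing functions. We prove the stronger statement directly, by finding one right turn in each triangle and two opposite right turns in each quadrangle.

\smallskip
Some ingredients are not ours. As in~\cite{BFL25}, planarity is reduced to a condition on faces by a classical covering argument (see~\cite[Lemma 3.7]{BFL25} and~\cite[Lemma 4.4]{CdV03}), which we reprove with unbounded faces allowed. The division of a dual face into four runs is from~\cite{BFL25}. Lemmas~\ref{lem:edge} and~\ref{lem:trees} are from~\cite{BFL24}. We include the proof of the first given there, and prove the second by the argument underlying Temperley's bijection~\cite{KPW00}. Measuring an enclosed region by means of a dual spanning tree is a familiar device in planar graph algorithms (see for instance~\cite{PP93}), and a link between primal and dual face counts for quadrangulations is discussed in~\cite{BF12}.

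\subsection{Outline of the article}
Section~\ref{sec:structures} recalls the combinatorial structures. Sections~\ref{sec:primal} and~\ref{sec:dual} state the theorems for $G$ and for $G^*$, and prove planarity for increasing functions. Section~\ref{sec:count} shows that the face counts are increasing, for both maps at once. Section~\ref{sec:remarks} contains some additional remarks.

\section{Combinatorial structures}\label{sec:structures}

\subsection{Planar maps}
Throughout, $G$ is an \emph{adapted 3,4-angulation of the square}. This is a connected plane graph whose outer face is bounded by a simple cycle $v_1v_2v_3v_4$ (in clockwise order), whose inner faces have degree 3 or 4, and whose non-facial simple cycles have length at least 4. Vertices, edges and corners are \emph{outer} or \emph{inner} according to whether or not they are incident to the outer face. An \emph{arc} is an oriented edge, and $P^-$ is the reverse of a walk $P$. The contour of a face is always traversed with the face on the right.

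In the dual map $G^*$, the \emph{root vertex} $\vinf$ is dual to the outer face, the \emph{root edge} $e_k^*$ is dual to $\{v_k,v_{k+1}\}$, and the \emph{root face} $f_k^*$ is dual to $v_k$. We identify the non-root vertices and non-root faces of $G^*$ with the inner faces and inner vertices of $G$. We also identify the corners of the two maps.

All indices are taken modulo 4. The \emph{directions} $1,2,3,4$ are west, north, east and south.

\subsection{Grand-Schnyder labelings}
Give each inner corner of $G$ a label in $\{1,2,3,4\}$. Suppose that, turning clockwise around a vertex or an inner face, we go from a corner labeled $i$ to the next one, labeled $i+\delta$ with $0\le\delta\le3$. We then write the $\delta$ \emph{marks} $i,\dots,i+\delta-1$ on the edge that we pass. They are written at its \emph{end} if we turn around a vertex, and on its \emph{side} if we turn around a face. (In~\cite{BFL25}, $\delta$ is the \emph{label jump}, and the marks at the initial end of an arc are its \emph{colors}.)

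\begin{definition}
The labeling is a \emph{4-grand-Schnyder labeling} if:
\begin{itemize}
\item[(L0)] the inner corners at $v_k$ have label $k$;
\item[(L1)] each mark appears exactly once around each inner vertex and each inner face;
\item[(L2)] every side of an inner face carries a mark;
\item[(L3)] if an inner arc has a triangle on its right, then its right side and its terminal end together carry at least two marks.
\end{itemize}
\end{definition}

We fix such a labeling. The edge $\{v_k,v_{k+1}\}$ carries the single mark $k$, on its inner side.

\begin{lemma}\label{lem:edge}
Reading the initial end, the right side, the terminal end and the left side of an inner arc, in this order, gives each of the marks $1,2,3,4$ once, in cyclic order. Each side carries one or two marks, and each end carries at most two.
\end{lemma}

\begin{proof}
This reading goes once around the four corners of the edge $e$. So it gives $m_e$ complete cycles of marks, and $m_e\ge1$ by (L2). Let $V,E,F$ be the numbers of inner vertices, edges and faces. The mark 1 is written $V+F$ times, one of which is on an outer edge. Hence $\sum_e m_e=V+F-1=E$ by Euler's formula, and every $m_e$ equals 1. The bounds follow from (L1) and (L2), since a face has at least three sides.
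\end{proof}

The edges of $G^*$ inherit the marks, with ends and sides exchanged. The reading rule of Lemma~\ref{lem:edge} thus holds for the non-root arcs of $G^*$, but now each end carries one or two marks and each side at most two. The non-root end of $e_k^*$ carries the mark $k$.

The phrase \emph{by symmetry} refers to adding 1 to all labels and indices while rotating the plane clockwise by a quarter turn.

\subsection{Grand-Schnyder woods}
Let $W_k$ consist of the inner arcs of $G$ with the mark $k$ at their initial end, together with $(v_{k+1},v_{k+2})$, $(v_{k+2},v_{k+3})$ and $(v_k,v_{k+3})$. Let $W_k^*$ consist of the arcs of $G^*$ with the mark $k$ at their initial end.

\begin{lemma}\label{lem:trees}
The sets $W_k$ and $W_k^*$ are spanning trees of $G$ and $G^*$, oriented toward $v_{k+3}$ and $\vinf$ respectively. No edge of $W_k$ crosses an edge of $W_k^*$.
\end{lemma}

\begin{proof}
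Each vertex other than $v_{k+3}$ has one outgoing arc in $W_k$. Suppose that $W_k$ has a directed cycle $C$. Each edge of $C$ has its mark $k$ at a vertex of $C$, and this uses up the marks $k$ of these vertices. So the marks $k$ match the edges strictly inside $C$ with the vertices and faces strictly inside $C$. This contradicts Euler's formula, so $W_k$ is a tree. By Lemma~\ref{lem:edge}, the edges of $W_k^*$ are the duals of the edges not in $W_k$, hence they form a spanning tree. It is oriented toward $\vinf$ because every other vertex has one outgoing arc.
\end{proof}

We write $P_k(v)$ for the path from a vertex $v$ to the root in $W_k$, and $P_k^*(f)$ for the path from an inner face $f$ to the root in $W_k^*$. The following walks will be shown to be simple in Section~\ref{sec:count}:
\begin{align*}
P_e(v)&=P_2(v)^-P_4(v), & P_e^*(f)&=P_4^*(f)^-P_2^*(f),\\
P_o(v)&=P_3(v)^-P_1(v), & P_o^*(f)&=P_1^*(f)^-P_3^*(f).
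\end{align*}
Finally, $B_e$, $B_o$, $B_e^*$, $B_o^*$ are the submaps formed by the edges of $W_2\cup W_4$, $W_1\cup W_3$, $W_2^*\cup W_4^*$, $W_1^*\cup W_3^*$ respectively.

\section{Straight-line drawings}\label{sec:primal}

\subsection{The drawing algorithms}
The \emph{face-counting placement} puts each vertex $v$ at $(\ell_e(v),r_o(v))$. Here $\ell_e(v)$ is the number of inner faces of $B_e$ on the left of $P_e(v)$, and $r_o(v)$ is the number of inner faces of $B_o$ on the right of $P_o(v)$.

Let $A_o$ be the set of arcs of $G$ with the mark 2 on their right or the mark 4 on their left. Let $A_e$ be the set of arcs with the mark 1 on their right or the mark 3 on their left. An edge is \emph{positive} if $A_o$ and $A_e$ orient it in the same way, and \emph{negative} if they orient it in opposite ways. Other edges have no sign.

Given a placement $(x,y)$ of the vertices and an inner face, we write $u_k$ for the vertex whose corner is labeled $k$, and $p_k=(x_k,y_k)$ for its position.

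\begin{definition}\label{def:primal}
A placement $(x,y)$ of the vertices of $G$ is \emph{increasing} if:
\begin{itemize}
\item[(E)] $x$ increases strictly along the arcs of $A_o$ and is constant along the edges with no arc in $A_o$, and the same holds for $y$ and $A_e$;
\item[(D)] in every inner quadrangle,
\[
\begin{array}{lll}
x_2<x_4 \text{ if } u_1u_2 \text{ and } u_3u_4 \text{ are positive,}&\quad& x_1<x_3 \text{ if they are negative,}\\
y_4<y_2 \text{ if } u_2u_3 \text{ and } u_4u_1 \text{ are positive,}&& y_1<y_3 \text{ if they are negative.}
\end{array}
\]
\end{itemize}
It is \emph{quasi increasing} if it satisfies (E) and the following relaxation of (D). Only the quadrangles with at least three sides of the same sign are constrained. The inequalities are weak, except that the one on $y$ stays strict when all four sides have the same sign.
\end{definition}

Under (E), the sign of an edge is the sign of its slope, and edges with no sign are horizontal or vertical.

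\begin{remark}
These are the notions of~\cite{BFL25}. There, an inner arc is in $A_o$ if its right-initial, right-terminal, left-terminal or left-initial label is respectively 2, 3, 4 or 1. As a side carries one or two marks, this is our definition, and likewise for $A_e$. Positive and negative edges are called \emph{converging} and \emph{diverging}, and the inequalities in (D) are the \emph{diagonal arcs}. A diagonal arc is called \emph{mandatory} unless the signs of the four sides add up, in absolute value, to the number of sides with no sign. Since two sides already have the same sign, it is mandatory exactly when a third side has that sign.
\end{remark}

\begin{thm}\label{thm:primal}
\leavevmode
\begin{itemize}
\item[(a)] Every quasi increasing placement, and in particular every increasing placement, gives a planar straight-line drawing of $G$.
\item[(b)] The face-counting placement is increasing, so it gives a planar straight-line drawing.
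\end{itemize}
\end{thm}

We prove (a) now, and (b) in Section~\ref{sec:count}.

\subsection{Proof of planarity}
Consider a drawing $\phi$ of a planar map in which edges are polygonal lines that may cross. One vertex may be sent to infinity, and its edges then end with rays. Call a face $f$ \emph{simple} if its contour is drawn as a simple polygon, or as a simple polygonal line with two infinite ends. Let $\Omega_f$ be the closed region on the right of this curve.

\begin{lemma}\label{lem:criterion}
Suppose that all faces are simple, and that some point off the drawing lies in exactly one region $\Omega_f$. Then $\phi$ is a planar drawing of the map, and its faces are the interiors of the regions $\Omega_f$.
\end{lemma}

\begin{proof}
For a set $S$ of faces and a point $p$ off the drawing, let $N_S(p)$ be the number of $f\in S$ with $p\in\Omega_f$. When $p$ crosses an edge, it leaves the region of one incident face and enters that of the other. So $N_S$ can only change across an edge with exactly one side in $S$. Taking all faces for $S$, we find that every point off the drawing lies in exactly one region.

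Now let $a$ be any point of the graph, and let $S$ be the set of faces incident to $a$. An edge with exactly one side in $S$ does not contain $a$, but lies with $a$ on the contour of a simple face. Its image therefore avoids $\phi(a)$. Hence $N_S$ is constant near $\phi(a)$, and it is clearly not zero there. This leaves no room for another region, so $\phi(a)\in\Omega_f$ only if $a$ is on the contour of $f$.

In particular the drawing avoids the interior of each $\Omega_f$. Moreover, if $\phi(a)=\phi(b)$, then $a$ is on the contour of any face incident to $b$, and $a=b$ because this face is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primal}(a)]
By (E), the outer cycle is drawn as a clockwise rectangle. By Lemma~\ref{lem:criterion}, applied with a point far away, it suffices to show that each inner face is drawn as a simple clockwise polygon. This holds for a triangle with a (strict) right turn. It holds for a quadrangle with right turns at two opposite vertices, since the diagonal joining the other two vertices splits it into two clockwise triangles.

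We use the following observation.
\begin{itemize}
\item[$(*)$] \emph{Between two consecutive sides carrying one mark each, the contour turns right, unless both sides are positive or both are negative.}
\end{itemize}
Indeed, by symmetry let the marks be 1 and 2. The sides are then vectors $(a,b)$ and $(c,d)$ with $b,c>0$, and $ad\le0$ gives $ad-bc<0$.

\smallskip
\emph{Triangles.} By symmetry, let $(u_1,u_2)$ and $(u_2,u_3)$ have the single marks 1 and 2 on their right. By (L3), the first arc does not have the mark 2 on its left, and the second does not have the mark 3 on its left (this is trivial for an outer edge). So $(u_2,u_1)\notin A_o$ and $(u_2,u_3)\notin A_e$. In the notation above, $a\ge0\ge d$, and the contour turns right at $u_2$.

\smallskip
\emph{Quadrangles.} Here (E) gives $x_1<x_4$, $x_2<x_3$, $y_1<y_2$ and $y_4<y_3$. If $(*)$ does not provide two opposite right turns, then three sides have the same sign. Up to a reflection in a vertical line, which exchanges $u_1$ with $u_4$ and $u_2$ with $u_3$, these sides are positive.

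If $u_1u_2$ and $u_3u_4$ are both positive, then $x_2\le x_4$ by hypothesis. Otherwise $x_2\le x_1<x_4$ or $x_2<x_3\le x_4$. In the same way $y_4\le y_2$. One of these two inequalities is strict, by hypothesis if all sides are positive and by the above if not. So the linear form
\[
n(X,Y)=(y_2-y_4)X+(x_4-x_2)Y
\]
is nonzero, has nonnegative coefficients, and satisfies $n(p_2)=n(p_4)$. Each of $u_1$ and $u_3$ is incident to a positive side. Thus $p_1$ is strictly south-west of $p_2$ or of $p_4$, and $p_3$ is strictly north-east of one of them. Hence $n(p_1)<n(p_2)<n(p_3)$, which says that the contour turns right at $u_1$ and at $u_3$.
\end{proof}

\section{Orthogonal drawings}\label{sec:dual}

\subsection{The drawing algorithms}
We now place the non-root vertices of $G^*$. The \emph{face-counting placement} puts $f$ at $(\ell_e^*(f),r_o^*(f))$. Here $\ell_e^*(f)$ is the number of faces of $B_e^*$ on the left of $P_e^*(f)$, and $r_o^*(f)$ is the number of faces of $B_o^*$ on the right of $P_o^*(f)$. Faces incident to $\vinf$ are not counted.

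A non-root edge is \emph{fully-colored} if all four marks are at its ends. We say that a non-root arc \emph{heads in direction $k$} if it has the mark $k+1$ on its right, or the mark $k-1$ on its left, or if it is fully-colored with $k$ and $k+1$ at its initial end. The opposite arc then heads in direction $k+2$. The arcs heading east and north form the sets $A_o^*$ and $A_e^*$ of~\cite{BFL25}.

\begin{definition}
A placement $(x^*,y^*)$ of the non-root vertices of $G^*$ is \emph{increasing} if:
\begin{itemize}
\item[(E$^*$)] $x^*$ increases strictly along the arcs of $A_o^*$ and is constant along the non-root edges with no arc in $A_o^*$, and the same holds for $y^*$ and $A_e^*$;
\item[(D$^*$)] in every non-root face, $x^*$ increases strictly from the last corner labeled 4 to the last corner labeled 2, and $y^*$ increases strictly from the last corner labeled 3 to the last corner labeled 1, whenever these corners exist. Here ``last'' refers to the clockwise order within the interval of corners having that label.
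\end{itemize}
\end{definition}

Edges are drawn as follows. If the ends of a non-root edge carry one mark each, of different parities, then the edge has one bend, and it leaves each endpoint in the direction given by the mark at that end. The other non-root edges are straight. The root edge $e_k^*$ is a ray in direction $k$. If the result is planar and made of horizontal and vertical segments, then shortening the rays to arrows gives what~\cite{BFL25} calls a \emph{suspended planar orthogonal (SPO) drawing}.

\begin{thm}\label{thm:dual}
\leavevmode
\begin{itemize}
\item[(a)] For every increasing placement, the edges can be drawn by this rule, and the result is an SPO drawing of $G^*$.
\item[(b)] If no edge is fully-colored, then the face-counting placement is increasing, so it gives an SPO drawing. Increasing placements exist in all cases.
\end{itemize}
\end{thm}

Again, (b) is proved in Section~\ref{sec:count}.

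\subsection{Proof of planarity}

\begin{proof}[Proof of Theorem~\ref{thm:dual}(a)]
\emph{Edges.} By (E$^*$), the displacement along an arc is a positive combination of the directions in which it heads. By Lemma~\ref{lem:edge}, each non-root arc or its reverse is of one of three types (in the second, the mark $k+3$ may be anywhere except on the right):
\[
\begin{array}{c|c|c|l}
\text{initial end}&\text{right side}&\text{terminal end}&\text{drawing}\\ \hline
k& k+1,\ k+2& k+3& \text{direction } k, \text{ a bend, direction } k+1\\
k& k+1& k+2& \text{straight, direction } k\\
k,\ k+1& \text{none}& k+2,\ k+3& \text{straight, direction } k
\end{array}
\]
So the rule can be applied, and it produces horizontal and vertical segments. Cut each non-root edge into two half-edges, at its bend or at its midpoint. The table shows that:
\begin{enumerate}
\item every half-edge leaves its vertex in a direction which is one of the marks at its end (this also holds for the rays);
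\item if an arc has marks on its right, they correspond in order to its segments, the mark $k$ to a segment in direction $k-1$.
\end{enumerate}

\emph{Corners.} Call \emph{$k$-staircase} a polygonal line that only moves in directions $k+2$ and $k+3$. A staircase is simple. At a corner labeled $k$, a contour arrives along an end whose marks are among $k,k+1$, and leaves along an end whose marks are among $k+2,k+3$. By (1), \emph{the two half-edges of a corner labeled $k$ form a $k$-staircase.}

\smallskip
\emph{Root faces.} All corners of $f_k^*$ are labeled $k$. Its whole contour is therefore a $k$-staircase, and $f_k^*$ is simple. Far from the origin, $\Omega_{f_k^*}$ is the quarter-plane between the rays $e_{k-1}^*$ and $e_k^*$.

\smallskip
\emph{Non-root faces.} By (L1) and (2), the contour is drawn as $R_1S_1R_2S_2R_3S_3R_4S_4$. Here $S_k$ is the segment corresponding to the mark $k$, so $S_4,S_1,S_2,S_3$ go east, south, west and north. The \emph{run} $R_k$ is the $k$-staircase joining the corners labeled $k$, or just a bend point if there is no such corner.

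The line $S_3R_4S_4R_1S_1$ is simple. Indeed $S_3R_4S_4$ and $S_4R_1S_1$ are staircases, and $x^*$ increases weakly along the line and strictly along $S_4$. By symmetry, so are the three lines obtained by shifting the indices. Any two points of the contour lie on one of these four lines, unless they lie on opposite runs, neither of which is a single point. In that case (D$^*$) applies, and shows that $R_4$ is strictly to the left of $R_2$, or that $R_3$ is strictly below $R_1$. So the face is simple. The segment $S_4$ has maximal height and goes east, so the region on the right of the contour is the bounded one.

\smallskip
All faces are thus simple, and a point far to the south-west lies in $\Omega_{f_1^*}$ only. Lemma~\ref{lem:criterion} concludes the proof.
\end{proof}

\section{Face counts as crossing numbers}\label{sec:count}

\subsection{Reciprocity}
For walks $P$ in $G$ and $Q$ in $G^*$, let $\cro PQ$ be the number of times $Q$ crosses $P$ from right to left, minus the number of times it crosses from left to right. This number is zero when both walks are closed.

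Let $v$ be a vertex and $f$ an inner face of $G$. Since $W_k$ and $W_k^*$ do not cross, we have
\begin{equation}\label{eq:chi}
\chi(v,f):=\cro{P_2(v)}{P_4^*(f)}=\cro{P_e(v)}{P_4^*(f)^-}=\cro{P_2(v)^-}{P_e^*(f)}.
\end{equation}
The walk $P_4^*(f)^-$ reaches $f$ from the outer face through $\{v_4,v_1\}$, so it starts on the right of $P_e(v)$. The walk $P_2(v)^-$ reaches $v$ from $v_1$, which is on the left of $P_e^*(f)$. Hence, once the paths are known to be simple, \eqref{eq:chi} says that \emph{$\chi(v,f)$ is the indicator of ``$f$ is on the left of $P_e(v)$'' and also of ``$v$ is on the right of $P_e^*(f)$''.}

Without assuming simplicity, for any walk $P$ from $u$ to $u'$ in $G$ and any walk $Q$ from $g$ to $g'$ in $G^*\setminus\vinf$, we get
\begin{equation}\label{eq:diff}
\chi(u',f)-\chi(u,f)=\cro{P}{P_e^*(f)},\qquad \chi(v,g')-\chi(v,g)=\cro{P_e(v)}{Q}.
\end{equation}
For the first identity, cross the closed walks $P_2(u)^-PP_2(u')$ and $P_e^*(f)$. For the second, cross $P_4^*(g)^-QP_4^*(g')$ with $P_e(v)$, closed up by the path $v_3v_2v_1$, which adds no crossing.

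\begin{lemma}\label{lem:monotone}
\leavevmode
\begin{itemize}
\item[(a)] Let $u$ and $u'$ be vertices of an inner face $g$, with labels in $\{1,2\}$ and $\{3,4\}$ respectively. Then $\chi(u,f)\le\chi(u',f)$ for all $f$, strictly for $f=g$.
\item[(b)] Let $g$ and $g'$ be faces at an inner vertex $u$, with labels in $\{3,4\}$ and $\{1,2\}$ respectively. Then $\chi(v,g)\ge\chi(v,g')$ for all $v$, strictly for $v=u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ follow the contour of $g$ from $u$ to $u'$. It contains the side marked 2 and not the side marked 4. The number $\cro{P}{P_e^*(f)}$ counts the exits of $P_e^*(f)$ from $g$ through $P$, minus its entries through $P$. Each time $P_e^*(f)$ visits $g$, it exits by the side marked 2 or enters by the side marked 4, so the visit contributes at least 0. If $f=g$, one visit does both and contributes 1. Now apply \eqref{eq:diff}.

(b) Let $Q$ turn clockwise around $u$ from $g$ to $g'$. It crosses the end marked 4 and not the end marked 2. The number $\cro{P_e(v)}{Q}$ counts the arrivals of $P_e(v)$ at $u$ across $Q$, minus its departures across $Q$. Each visit to $u$ departs by the end marked 4 or arrives by the end marked 2, so it contributes at most 0. If $v=u$, one visit does both and contributes $-1$.
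\end{proof}

\subsection{Proof of Theorems~\ref{thm:primal}(b) and~\ref{thm:dual}(b)}
Give arbitrary positive weights $w$ to the inner faces and inner vertices of $G$, and set
\[
x(v)=\sum_{f\text{ inner}}w(f)\,\chi(v,f),\qquad x^*(f)=\sum_{v\text{ inner}}w(v)\,\bigl(1-\chi(v,f)\bigr).
\]

\emph{The conditions on $x$.} Every strict inequality required by (E) or (D) goes from a corner labeled 1 or 2 to a corner labeled 3 or 4 of the same face. It holds by Lemma~\ref{lem:monotone}(a). An edge with no arc in $A_o$ has neither 2 nor 4 on its sides, so no walk $P_e^*(f)$ crosses it. By \eqref{eq:diff}, $x$ is constant along it.

\smallskip
\emph{The conditions on $x^*$.} Apart from those coming from fully-colored arcs, every strict inequality required by (E$^*$) or (D$^*$) goes from a corner labeled 3 or 4 to a corner labeled 1 or 2 of the same non-root face. It holds by Lemma~\ref{lem:monotone}(b). Let $Z$ be the set of non-root edges of $G^*$ with neither 2 nor 4 on their sides. It consists of the edges with no arc in $A_o^*$ and of the fully-colored edges with an arc in $A_o^*$. No walk $P_e(v)$ crosses $Z$, so $x^*$ is constant along the edges of $Z$. Hence $x^*$ meets all the conditions if no edge is fully-colored.

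In general, $Z$ is contained in the tree $W_2^*$. So there is a function $z$ that increases by 1 along the fully-colored arcs of $A_o^*$ and is constant along the other edges of $Z$. For small $\varepsilon>0$, the function $x^*+\varepsilon z$ meets all the conditions.

By symmetry the second coordinates exist too, so both $G$ and $G^*$ have increasing placements. It remains to recognize the face counts.

\smallskip
\emph{The paths are simple.} Take an increasing placement of $G$. An inner arc of $W_k$ cannot have both marks $k\pm1$ at its initial end, so it has $k+1$ on its right or $k-1$ on its left. By (E), it makes strict progress in direction $k+2$. Thus $P_e(v)$ goes strictly up, except along $(v_1,v_4)$ and $(v_2,v_3)$, where it goes east. It is therefore simple.

Each arc of $P_e^*(f)$ crosses an arc of $A_o$ from right to left. If $P_e^*(f)$ repeated a non-root vertex, it would contain a cycle enclosing a nonempty set $U$ of inner vertices. Then $x$ would increase along all the edges leaving $U$, or decrease along all of them. This is contradicted by the arc of $W_1$ at a rightmost vertex of $U$ and the arc of $W_3$ at a leftmost one.

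\smallskip
\emph{The weights.} The inner faces of $B_e$ partition the inner faces of $G$. Likewise, the counted faces of $B_e^*$ partition the inner vertices of $G$: a non-root edge missing from $B_e^*$ has a mark on each side, so it does not border a root face. Choose the weights so that each class has total weight 1. As $P_e(v)$ lies in $B_e$ and $P_e^*(f)$ lies in $B_e^*$, the interpretation of \eqref{eq:chi} gives $x=\ell_e$ and $x^*=\ell_e^*$.

By symmetry, the numbers of faces of $B_o$ and $B_o^*$ on the left of $P_o$ and $P_o^*$ meet the conditions required of $-y$ and $-y^*$ (the latter if no edge is fully-colored). These numbers differ from $-r_o$ and $-r_o^*$ by constants. This completes the proof. \qed

\section{Additional remarks}\label{sec:remarks}

\subsection{Weights and running time}
The weights in Section~\ref{sec:count} were arbitrary, so the weighted face-counting algorithms of~\cite[Section 5.1]{BFL25} are covered as well.

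The conditions defining increasing placements are a linear number of equalities and strict inequalities between pairs of coordinates. Since they have a solution, they form an acyclic digraph once equal coordinates are identified. As in~\cite{BFL25}, the least solution in nonnegative integers is then found in linear time by computing longest paths. To obtain a complete algorithm one adds the theorem of~\cite{BFL24} that every adapted 3,4-angulation of the square has a 4-grand-Schnyder labeling, computable in linear time. That theorem is not needed for the results above, in which the labeling is given.

\subsection{Scope of the argument}
Condition (L3) was used only once, for the triangles in the proof of Theorem~\ref{thm:primal}(a). It plays no role in the orthogonal drawing or in the face counts. We have not revisited the further propositions of~\cite{BFL25} on grid sizes, on the compaction of orthogonal drawings, and on bend minimization.

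\end{document}
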